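# Unavoidable Noise Dressing of Financial Correlation Matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Marchenko–Pastur law describes the noise in an empirical correlation matrix when returns are built from independent components. It can fail for assets that are merely uncorrelated. We prove that its two edges survive as universal bounds: no dependence between assets can make the noise band narrower. For $N$ assets observed on independent days, with bounded kurtosis, at least of order $N\varepsilon^{3/2}$ eigenvalues lie below the lower edge plus $\varepsilon$. At least of order $N\varepsilon^{2}$ lie above the upper edge minus $\varepsilon$. Both exponents are optimal, and the bounds hold at finite $N$, down to the scale of single eigenvalues. At the lower edge a bound holds with no assumption beyond finite variance. We also prove that if the bulk of the spectrum respects either edge, the whole density must be Marchenko–Pastur.

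---

A risk manager who estimates the correlations of $N$ assets from $T$ days of data will find some portfolios that look much safer than they are. Laloux, Cizeau, Bouchaud and Potters [1] measured this effect on the S&P 500. They found that 94% of the eigenvalues are described by the spectrum of a purely random matrix, and concluded that the small eigenvalues, on which Markowitz optimisation relies, are mostly noise. Their null hypothesis takes all price changes to be independent and identically distributed, and their formula requires $N\to\infty$. Real assets share volatility shocks and crash together. One may therefore ask whether some form of dependence could reduce the noise, and what can be said at finite $N$. We answer both questions here.

Let $\delta x(1),\dots,\delta x(T)\in\mathbb R^N$ be independent vectors of price changes with a common invertible matrix $\Sigma=\mathbb E\,\delta x(t)\delta x(t)^{\mathsf T}$. Their laws may differ from day to day, and the dependence between assets is arbitrary. The empirical matrix and its noise part are

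$$
\mathbf C=\frac1T\sum_t\delta x(t)\delta x(t)^{\mathsf T},\qquad 
S=\Sigma^{-1/2}\mathbf C\,\Sigma^{-1/2}=\sum_t x_tx_t^{\mathsf T},
$$

where $x_t=(T\Sigma)^{-1/2}\delta x(t)$. For uncorrelated assets of unit variance, $S=\mathbf C$. In general the eigenvalues $\lambda_i$ of $S$ are the stationary values of the ratio between the in-sample variance of a portfolio and its true variance.

We measure tails by an exponent $p\in[1,2]$ and a constant $K\ge 1$ such that every portfolio $w$ satisfies

$$
\big(\mathbb E\,|w\cdot\delta x(t)|^{2p}\big)^{1/p}\le K\,w^{\mathsf T}\Sigma w. \tag{1}
$$

For $p=1$ this always holds, and for $p=2$ it bounds the kurtosis. Throughout, $q=N/T\in[q_0,1-q_0]$ for a fixed $q_0>0$. The Marchenko–Pastur (MP) law [2] is

$$
\rho(\lambda)=\frac{\sqrt{(\lambda_+-\lambda)(\lambda-\lambda_-)}}{2\pi q\lambda},\qquad \lambda_\pm=(1\pm\sqrt q)^2. \tag{2}
$$

The law (2) is now known to hold when quadratic forms in $x_t$ concentrate [3], a condition that is also necessary in a suitable sense [4]. Related concentration assumptions give convergence of the extreme eigenvalues [5] and, very recently, optimal local laws [6]. Without concentration, (2) is false in general; a common volatility factor is enough to destroy it [7]. The standard estimates in that setting [8] limit how *wide* the spectrum can be, up to unspecified constants.

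The closest result in the opposite direction is due to Mourtada [9]. He combined a leave-one-out identity with Jensen's inequality to show that $\mathbb E\,\mathrm{tr}\,S^{-1}\ge NT/(T-N+1)$ for any i.i.d. sample, and his thesis extends this to the resolvent at negative arguments. Such bounds concern averages over the spectrum and do not reach $\lambda_\pm$. Interlacing families [10] do reach the edges, but only guarantee an outcome of positive probability. Our results are analogues of the Alon–Boppana, Serre and Abért–Glasner–Virág theorems for regular graphs [11], with different proofs.

Write $n_-(\varepsilon)=\#\{i:\lambda_i<\lambda_-+\varepsilon\}$ and $n_+(\varepsilon)=\#\{i:\lambda_i>\lambda_+-\varepsilon\}$.

**Theorem 1.** *Assume (1), and set*
$$k_-=N\varepsilon^{1+1/p},\qquad k_+=N\varepsilon^{p/(p-1)}.$$
*There are constants $c,c'>0$, depending only on $p,K,q_0$, such that for all $N$ and all $0<\varepsilon\le1$,*
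$$
\mathbb P\big(n_\pm(\varepsilon)\le c\,k_\pm\big)\le c'e^{-c\,k_\pm}. \tag{3}
$$
*The bound on $n_-$ holds for $1\le p\le2$, and the bound on $n_+$ for $1<p\le 2$.*

The main features of this result are the following.

- **Low-risk portfolios are always deceptive.** With the probability given by (3), there is a space of portfolios of dimension at least $ck_-$ whose in-sample variance is less than $\lambda_-+\varepsilon$ times the true one. For the ratio $T/N=3.22$ of [1], $\lambda_-\approx0.196$.

- **The bounds reach individual eigenvalues.** With probability at least $0.99$, the smallest eigenvalue is at most $\lambda_-+O(N^{-1/2})$ under finite variance alone. With bounded kurtosis it is at most $\lambda_-+O(N^{-2/3})$, and the largest is at least $\lambda_+-O(N^{-1/2})$.

- **The lower exponent $3/2$, obtained for $p=2$, is optimal.** Gaussian returns attain it, by (2).

- **The upper exponent is optimal for every $p$.** Multiply standard Gaussian vectors by a common volatility with $v_t^2=1-\varepsilon+\varepsilon B_t/\delta$. Here the $B_t$ are independent Bernoulli variables of mean $\delta=\varepsilon^{p/(p-1)}\le\frac12$, marking rare crisis days. Then (1) holds with $K=4$, and $S$ is $1-\varepsilon$ times a Wishart matrix plus a matrix of rank $\sum B_t$. If $k_+\ge1$, then $\varepsilon\ge N^{-1/2}$, so the Wishart matrix has norm below $\lambda_++\varepsilon/2$ with probability tending to one [12]. On that event $n_+(\varepsilon/2)\le\sum B_t$. This sum has mean $k_+/q$ and vanishes with probability at least $e^{-2k_+/q}$. Both the count and the probability in (3) are thus of the right order. For $p=1$ no bound on $n_+$ is possible: take $\varepsilon=1$ and $\delta\to0$.

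- **Market and sector factors are allowed.** If $\Sigma$ equals $\sigma^2I$ plus a matrix of rank $r$, the counts for $\mathbf C/\sigma^2$ differ from those for $S$ by at most $r$.

The proof applies Mourtada's convexity idea to a resolvent evaluated on the real axis, as in the barrier method [5, 13]. Our evaluation point lies inside the MP band, where the resolvent has poles. We therefore replace the resolvent by a bounded function and control the resulting defect in the Sherman–Morrison formula. Below, $\lesssim$ and $O(\cdot)$ hide constants depending only on $p,K,q_0$.

Let $U$ be a symmetric matrix and $U'=U+xx^{\mathsf T}$. Write $\mu(\Phi)=x^{\mathsf T}\Phi(U)x$ and $\mu'(\Phi)=x^{\mathsf T}\Phi(U')x$. For a width $\eta>0$, put $f(u)=f_\eta(u)=1/(|u|+\eta)$ and

$$
\begin{aligned}
&\alpha=\mu(f),\qquad \alpha'=\mu'(f),\qquad d=\frac1{1+\alpha}-(1-\alpha'),\\
&W=\mu(f1_{u<0}),\quad W'=\mu'(f1_{u<0}),\quad X=\mu(1_{u<0})/\eta,\quad Y=\eta\,\mu(f^2).
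\end{aligned}
$$

Let $\xi(u)$ be the number of eigenvalues of $U$ below $u$ minus that of $U'$. By interlacing, $\xi\in\{0,1\}$. Set $\Theta=\int\eta\,\xi(u)\,du/(u^2+\eta^2)\le\pi$.

**Lemma.** *With $R=\min(X,X^2)$,*

$$0\le d\le 2W\alpha'+2W', \tag{4}$$

$$d\le5R+4\sqrt R\,\min(1,Y), \tag{5}$$

$$\Theta\lesssim\min(1,Y)+\min(1,W). \tag{6}$$

*Proof.* If $Uv=uv$ and $U'v'=u'v'$, then $(u'-u)\,v\cdot v'=(v\cdot x)(v'\cdot x)$. Expanding in the two eigenbases gives

$$\Phi(U')x-\Phi(U)x=\int\Phi[U,u']\,x\,d\mu'(u'),$$

where $\Phi[u,u']$ is the divided difference. Pairs with $u=u'$ carry no weight. In particular, $\mu'(\Phi)\le\mu(\Phi)$ whenever $\Phi$ is non-increasing.

Let $\kappa(u,u')$ be the fraction of the segment $[u,u']$ that is negative, and put $J=2\kappa f(u)f(u')$. Then $f[u,u']=-f(u)f(u')+J$, so

$$
f(U')x=(1-\alpha')f(U)x+\int J(U,u')\,x\,d\mu'(u'). \tag{7}
$$

The scalar product with $x$ gives $(1+\alpha)d=\iint J\,d\mu\,d\mu'$. Since $0\le\kappa\le1_{u<0}+1_{u'<0}$, (4) follows.

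For $u<0\le u'$ we have $\kappa=|u|/(|u|+u')$, hence $\kappa f(u)\le f(u')$. With the non-increasing function $\Phi(u)=(u_++\eta)^{-2}$, this gives

$$J\le2\cdot1_{u<0}\Phi(u')+2\cdot1_{u'<0}\Phi(u)$$

for all $u,u'$. By monotonicity,

$$(1+\alpha)d\le4\mu(1_{u<0})\mu(\Phi)\le4X(X+Y).$$

If $X\le1$, use $Y\le\alpha$ to obtain (5), and also $\alpha'\le1+d\le5$. If $X>1$, apply this last bound at width $\eta X$. Since $f_\eta\le Xf_{\eta X}$, we get $d\le\alpha'\le5X$, which again gives (5).

Finally, $\Theta$ is the argument of
$$\frac{\det(U'-i\eta)}{\det(U-i\eta)}=1+\mu\Big(\frac1{u-i\eta}\Big).$$
The real part is at least $1-2W$ and the imaginary part is at most $2Y$. Thus $\Theta\le4Y$ when $W\le\frac14$, and (6) follows. ∎

**Proof of Theorem 1.** Take $\varsigma=1$ for the lower edge and $\varsigma=-1$ for the upper edge. Put $s=1-\varsigma\sqrt q$, so that the edge is $s^2$. A small constant $\theta\le\frac18$ will be fixed in Step 2; until then the implicit constants do not depend on it. We assume

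$$\varepsilon\le\theta,\qquad \theta T\varepsilon^{3/2}\ge1. \tag{8}$$

Define

$$\lambda_0=s^2+\varsigma\ell,\qquad V=\varsigma(S-\lambda_0),\qquad V_t=V-\varsigma x_tx_t^{\mathsf T}.$$

We need $\ell=3\varepsilon$ here, and will reuse Steps 1 and 2 later with $\ell=-\varepsilon$. Let $n$ be the number of negative eigenvalues of $V$. The matrix $V_t$ is independent of $x_t$ and has at most $n+1$ negative eigenvalues.

*Step 1: an inequality for each day.* For the two widths $\eta\in\{\varepsilon,2\varepsilon\}$, set

$$a=x_t^{\mathsf T}f_\eta(V_t)x_t,\qquad h=x_t^{\mathsf T}f_\eta(V)x_t.$$

We apply the Lemma as follows:

- at the lower edge, $(U,U')=(V_t,V)$ and $(\alpha,\alpha')=(a,h)$;
- at the upper edge, $(U,U')=(V,V_t)$ and $(\alpha,\alpha')=(h,a)$.

At the lower edge let $\tilde a=a$. At the upper edge let $\tilde a=\min(a,M)$, where $M=(K^p/\theta\varepsilon)^{1/(p-1)}\ge1/\varepsilon$. Put $\beta=s^\varsigma<1$. Then

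$$
D_\eta:=s(1+\varsigma\tilde a)+\frac{1-\varsigma h}{s}-2=\gamma(\alpha)-\frac{\tilde d}{\beta},\qquad \gamma(\alpha)=\frac{(\beta(1+\alpha)-1)^2}{\beta(1+\alpha)},
$$

where $\tilde d=d+\tilde a-a$. Let $\varphi(y)=y^2/(1+|y|)$, a convex function. Up to constant factors, $\gamma(\alpha)$ equals $\varphi(\alpha+1-1/\beta)$.

Set $\Gamma=\gamma(\alpha_\varepsilon)+\gamma(\alpha_{2\varepsilon})$. From now on $X,Y,\Theta$ refer to width $\varepsilon$; doubling the width at most doubles $X$ and $Y$. The reason for using two widths is the inequality $\varepsilon f_\varepsilon^2\le2(f_\varepsilon-f_{2\varepsilon})$. It gives $Y\le2(\alpha_\varepsilon-\alpha_{2\varepsilon})$, and hence

$$Y\lesssim\sqrt\Gamma+\Gamma,\qquad \min(1,Y)^2\lesssim\Gamma. \tag{9}$$

We claim that, with $a_*=\sqrt q/s$ and an error term $R\ge0$ specified below,

$$
D_\varepsilon+D_{2\varepsilon}\ge\tfrac12\Gamma-O(R),\qquad \Theta^2+\varphi(\tilde a-a_*)\lesssim\Lambda:=\Gamma+R. \tag{10}
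$$

At the lower edge take $R=\min(X,X^2)$. Then (10) follows from (5), (6) and (9), because $W\le X$ and $a_*=1/\beta-1$.

At the upper edge take $R=M\tau$, where

$$\tau=x_t^{\mathsf T}1_{V_t<0}\,x_t+6\,x_t^{\mathsf T}S^{-1}1_{V<0}\,x_t$$

and $S^{-1}$ acts only on the eigenvalues above $\lambda_0$. Since $0<\lambda_0\le5$, we have $W+W'\le\tau/\eta$ at every width $\eta\le1$. There are three cases.

- If $\tau\le\eta/4$, then (4) gives $a\le1+2Wa+2W'$. Hence $a\le2$ and $0\le\tilde d=d\le4\tau/\eta$.
- If $\eta/4<\tau\le\frac14$, the first case applied at width $4\tau$ gives $a\le8\tau/\eta$.
- If $\tau>\frac14$, then $\tilde a\le4M\tau$.

In the last two cases $R\ge\frac14$ and $|\tilde d|\le1+\tilde a$. So $|\tilde d|\lesssim R$ in all three. Moreover,

$$\tilde a-a_*=\beta-\frac1{1+\alpha}+\tilde d,\qquad \Big(\beta-\frac1{1+\alpha}\Big)^2\lesssim\min(1,\Gamma).$$

Together with (6) and (9), these bounds prove (10).

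*Step 2: averaging over days.* Let $u_i$ be the eigenvalues of $V$, and define

$$Z=\sum_i\min\{1,(1-u_i/\varepsilon)_+\},\qquad \psi=e^{-\theta Z},\qquad \langle B\rangle=\frac1T\sum_t\mathbb E[\psi B_t].$$

Define $Z_t$ and $\psi_t$ in the same way from $V_t$. Let $\mathbb E_t$ denote expectation over $x_t$ alone, and put

$$g=\tfrac1T\mathrm{tr}f_\eta(V),\qquad g_t=\tfrac1T\mathrm{tr}f_\eta(V_t)=\mathbb E_ta,\qquad \bar a=\mathbb E_t\tilde a.$$

The identity $\mathrm{tr}\,\Phi(U')-\mathrm{tr}\,\Phi(U)=\int\Phi'\xi\,du$ gives

$$|Z-Z_t|\le\min(1,2\Theta),\qquad |g-g_t|\le\Theta/(T\varepsilon).$$

Thus $\psi/\psi_t\in[1/e,e]$. Since $\psi_t$ does not depend on $x_t$, the averages $\langle B\rangle$ and $\langle\mathbb E_tB\rangle$ agree within a factor $e^2$ for every $B\ge0$. Jensen's inequality and (10) then give $\langle\varphi(\bar a-a_*)\rangle\lesssim\langle\Lambda\rangle$. Also, by (1) and Minkowski's inequality,

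$$\mathbb E_t(x_t^{\mathsf T}Hx_t)^p\le(K\,\mathrm{tr}H/T)^p \tag{11}$$

for any positive semidefinite $H$ independent of $x_t$.

We now replace $\tilde a$ by $g$ in three moves.

First, $\mathbb E[\psi_t(\tilde a-\bar a)]=0$ and $|\psi-\psi_t|\lesssim\theta\Theta\psi$. Since $\Theta|y|\lesssim\Theta^2+\varphi(y)$, we get
$$|\langle\tilde a-\bar a\rangle|\lesssim\theta\langle\Lambda\rangle.$$

Second, $\bar a=g_t$ at the lower edge. At the upper edge, (11) gives
$$0\le g_t-\bar a\le M^{1-p}\,\mathbb E_ta^p\le\theta\varepsilon g_t^p.$$
Since $g_t\le1/\varepsilon$, the right side is at most $\theta g_t$, so $g_t\le2\bar a$. Separating the cases $\bar a\le a_*+1$ and $\bar a>a_*+1$, we find
$$g_t-\bar a\lesssim\theta\big(\varepsilon+\varphi(\bar a-a_*)\big). \tag{12}$$

Third, (8) gives $|g-g_t|\le\theta\Theta^2+\theta\varepsilon$. Altogether,

$$|\langle\tilde a-g\rangle|\lesssim\theta\langle\Lambda+\varepsilon\rangle. \tag{13}$$

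Because $|y|\le a_*/4+O(\varphi(y))$, it follows for small $\theta$ that

$$|\langle g-a_*\rangle|\le\tfrac12a_*\langle1\rangle+O(\langle\Lambda\rangle). \tag{14}$$

The in-sample terms $h$ can be summed exactly. An eigenvalue of $S$ equals $\lambda_0-\varsigma\eta+\varsigma(u+\eta)$. The product $(u+\eta)f_\eta(u)$ is $1$ for $u\ge0$ and lies in $[-1,1]$ otherwise. Hence

$$\frac1T\sum_th=\frac1T\mathrm{tr}\,Sf_\eta(V)=(\lambda_0-\varsigma\eta)g+\varsigma(q-\omega),\qquad0\le\omega\le\frac{2n}T.$$

Insert this and (13) into the definition of $D_\eta$, and use $(1-q)/s=2-s$. All terms of order one cancel, leaving

$$s\langle D_\eta\rangle=\langle\omega-(\ell-\eta)g\rangle+O\big(\theta\langle\Lambda+\varepsilon\rangle\big).$$

We combine this with (10) and (14). The average $\langle\Gamma\rangle$ is finite, since $\Gamma\lesssim1+\|x_t\|^2/\varepsilon$. Fixing $\theta$ small enough to absorb the errors, we obtain

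$$\langle\Gamma+\varepsilon\rangle\lesssim\langle R+n/T\rangle\qquad\text{for }\ell=3\varepsilon, \tag{15}$$

$$\langle\Gamma\rangle\lesssim\langle R+n/T+\varepsilon\rangle\qquad\text{for }\ell=-\varepsilon. \tag{16}$$

The same derivation applies with $\psi=\psi_t=1$.

It remains to average $R$. At the lower edge, use $R\le X^p$ and (11). At the upper edge, use $\sum_tx_t^{\mathsf T}S^{-1}1_{V<0}x_t=n$ and the independence of $V_t$ and $x_t$. The results are, respectively,

$$\langle R\rangle\lesssim\Big\langle\Big(\frac{n+1}{T\varepsilon}\Big)^p\Big\rangle\qquad\text{and}\qquad\langle R\rangle\lesssim M\Big\langle\frac{n+1}T\Big\rangle. \tag{17}$$

*Step 3: the probability bound.* Let $k$ be $k_-$ or $k_+$, according to the edge. We may assume $\theta k\ge1$, since (3) is otherwise trivial for large $c'$. This implies the second condition in (8).

Put $y=(Z+1)/k$. Since $n\le Z$, (15) and (17) give

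$$\mathbb E\psi\le L\,\mathbb E[\psi\,(y+y^2)]$$

for a constant $L$. Choose $y_0>0$ with $L(y_0+y_0^2)=\frac12$. As $\psi=e^\theta e^{-\theta ky}$,

$$\mathbb E\psi\le2L\,\mathbb E[\psi\,(y+y^2)1_{y>y_0}]\lesssim e^{-\theta ky_0/2}.$$

Markov's inequality yields $\mathbb P(Z\le ky_0/4)\lesssim e^{-\theta ky_0/4}$. Finally, $Z$ is at most $n_-(4\varepsilon)$ at the lower edge and $n_+(4\varepsilon)$ at the upper edge. Rescaling $\varepsilon$ proves (3) for $\varepsilon\le4\theta$, and larger values follow by monotonicity after decreasing $c$. ∎

The analysis of [1] also uses the edge as a dividing line between noise and information. Our second result shows when this is legitimate: the bulk of the noise cannot respect an edge unless it follows (2) throughout.

**Theorem 2.** *Let $N\to\infty$ with $N/T\to q\in(0,1)$, and assume (1) with fixed $p>1$ and $K$. The following are equivalent.*

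*(a) The eigenvalue distribution of $S$ converges weakly, in probability, to (2).*

*(b) For every $\varepsilon>0$, the expected fraction of eigenvalues below $\lambda_--\varepsilon$ tends to zero.*

*(c) For every $\varepsilon>0$, the expected fraction of eigenvalues above $\lambda_++\varepsilon$ tends to zero.*

Thus any dependence that changes the limiting density pushes a non-vanishing fraction of the eigenvalues out through both edges.

**Proof.** Clearly (a) implies (b) and (c). Assume (b) or (c), and use the notation above at the corresponding edge, with $\ell=-\varepsilon$, $\psi=1$ and $f=f_\varepsilon$. We regard the day $t$ as uniformly random, and write $x=x_t$.

For scalars, $\approx$ means that the difference tends to zero in $L^1$ as $N\to\infty$ and then $\varepsilon\to0$. For matrices it refers to the trace norm divided by $T$. By (11), $\|x\|^2$ is bounded in $L^p$, hence uniformly integrable.

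By hypothesis $\mathbb E\,n/N\to0$. From (16) and (17) we get $\langle R\rangle\to0$ and $\limsup_N\langle\Gamma\rangle\lesssim\varepsilon$. Consequently $W,W'\to0$ in probability at fixed $\varepsilon$. By (10) and (12), $a\approx a_*$.

*Step 1: the norms concentrate.* By (7),

$$r:=f(U')x-\beta f(U)x=\Big(\frac1{1+\alpha}-\beta\Big)f(U)x+r',$$

where

$$\|r'\|\le(d+2W')\|x\|/\varepsilon+2\alpha'\sqrt{W/\varepsilon}.$$

By (4), $r'\to0$ in probability. Since $\|r'\|\lesssim\|x\|/\varepsilon$, uniform integrability gives $\langle\|x\|\|r'\|\rangle\to0$.

We have $\|f(U)x\|^2=Y/\varepsilon$. By (9), the first term of $r$ therefore has squared norm $\lesssim\Gamma\min(1,\sqrt\Gamma)/\varepsilon$. The Cauchy–Schwarz inequality gives

$$\langle\|x\|\|r\|\rangle\lesssim\langle\Gamma/\varepsilon\rangle^{1/2}\big\langle\|x\|^2\min(1,\sqrt\Gamma)\big\rangle^{1/2}+o(1)\approx0.$$

At either edge, $r$ is a constant multiple of $f(V)x-sf(V_t)x$. Put $F=\mathbb Ef(V)$. The function $f$ is $\varepsilon^{-2}$-Lipschitz, so $f(V)-f(V_t)$ has Frobenius norm at most $\|x\|^2/\varepsilon^2$. Hence $\mathbb Ef(V_t)\approx F$ uniformly in $t$, and

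$$\mathbb E[f(V)S]=\sum_t\mathbb E[f(V)x_tx_t^{\mathsf T}]\approx sF.$$

On the other hand, $f(V)S$ equals $(s^2-2\varsigma\varepsilon)f(V)+\varsigma I$, up to a matrix of rank at most $n$ and norm at most $2$. Since $s-s^2=\varsigma s\sqrt q$, we conclude that $F\approx I/(s\sqrt q)$.

For a deterministic symmetric $B$ we have $\mathbb E|x^{\mathsf T}Bx|\le\mathrm{tr}|B|/T$. Therefore $\mathbb E[a\mid t,x]\approx\|x\|^2/(s\sqrt q)$. Comparing with $a\approx a_*$ gives $\langle|\|x\|^2-q|\rangle\to0$.

*Step 2: the density.* The rest is a resolvent argument of the usual kind [3]. For $z\ge1$ let $G=(S+z)^{-1}$. Let $G_t$ and $G_{tt'}$ be the same matrix with the indicated days removed, and put $b=x^{\mathsf T}G_tx$.

Removing a further day $t'$ changes $b$ by at most $\min\{\|x\|^2,(x^{\mathsf T}G_{tt'}x_{t'})^2\}$. The Efron–Stein inequality and (11) then bound the variance of $b$, given $t$ and $x$, by $K^p\|x\|^4T^{1-p}$. Also, $G-G_t$ has trace norm at most $1$.

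Let $m\in(0,1)$ solve $1/m=z+1/(1+qm)$. This is the Stieltjes transform of (2) at $-z$. Put $\chi=\mathrm{tr}|\mathbb EG-mI|/T$. The preceding bounds and Step 1 give

$$\langle|b-qm|\rangle\le\chi+o(1).$$

In the identity

$$I-z\,\mathbb EG=\sum_t\mathbb E\,\frac{G_tx_tx_t^{\mathsf T}}{1+b},$$

replace $b$ by $qm$. In normalised trace norm, this costs at most $\langle\|x\|^2\min(1,|b-qm|)\rangle\le q\chi+o(1)$. So $I-\mathbb EG/m$ has normalised trace norm at most $q\chi+o(1)$, which means $\chi\le mq\chi+o(1)$.

Thus $\chi\to0$ for every $z\ge1$, and the mean eigenvalue distribution converges to (2). Changing one day changes any eigenvalue count by at most one, so the bounded-differences inequality gives (a). ∎

The proof also gives some information on eigenvectors. Whenever an edge is respected, the mean resolvent is asymptotically a multiple of the identity, so on average no extensive set of directions is preferred. This is weaker than the Porter–Thomas statistics observed in [1], which we do not claim.

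Independence across days cannot simply be dropped. If $x_1,\dots,x_T$ are the columns of $N$ rows of a uniformly random orthogonal matrix, the days are uncorrelated and identically distributed, yet $S=I$. In particular, our theorems allow arbitrary common volatility shocks within a day, but do not cover their persistence over time. We have not made the constants explicit, and we do not know whether the lower-edge exponent $1+1/p$ is optimal for $p<2$.

In summary, the random-matrix band used to interpret financial correlations is the narrowest that independent observations can produce, whatever the dependence between assets. We have counted the eigenvalues that must reach each edge at finite $N$, with optimal exponents under bounded kurtosis. We have also shown that respecting a single edge forces the entire Marchenko–Pastur law. For portfolio construction, the Gaussian estimate of how far historical data can understate risk is therefore a best case.
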